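# Liouville integrability of four-term Gale–Robinson recurrences and periodic reductions of Miwa's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which four-term Gale–Robinson recurrences reduce to Liouville integrable maps, for every order and all non-zero values of the coefficients. There is exactly one such family, namely $\tau_{m+7}\tau_m=\alpha\tau_{m+6}\tau_{m+1}+\beta\tau_{m+5}\tau_{m+2}+\alpha^2\tau_{m+4}\tau_{m+3}$, which contains the original Somos-7 recurrence. In every other case, including Somos-6, the reduced map preserves no rational symplectic form, although it is linearized on abelian varieties of half the dimension of the phase space. The same negative result holds for all but finitely many of the four-term periodic reductions of Miwa's equation. The proof transfers an invariant two-form to the family of spectral curves, where it is computed by Koszul cohomology. We also show that an infinite family containing Somos-6 becomes Liouville integrable when its coefficients are treated as dynamical variables.

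## 1 Introduction

Miwa's equation [17], also called the discrete BKP equation or the cube recurrence, is the bilinear equation

$$T\,T_{123}=c_1T_1T_{23}+c_2T_2T_{13}+c_3T_3T_{12}\tag{1.1}$$

for a function $T(n)$ on $\mathbb Z^3$, where a subscript $i$ denotes the shift by the unit vector $e_i$. Throughout, $c_1,c_2,c_3$ are non-zero complex numbers. Given positive integers $a_1,a_2,a_3$ with no common factor, the plane wave $T(n)=\tau_m$ with $m=a_1n_1+a_2n_2+a_3n_3$ satisfies the Gale–Robinson recurrence

$$\tau_{m+N}\tau_m=\sum_{i=1}^3c_i\,\tau_{m+N-a_i}\tau_{m+a_i},\qquad N=a_1+a_2+a_3.\tag{1.2}$$

The triples $(1,2,3)$ and $(1,2,4)$ give Somos-6 and Somos-7. All of these recurrences have the Laurent property [8] and zero algebraic entropy [16], and they inherit Lax pairs from (1.1). Dividing by the scaling symmetries produces a birational map in even dimension, which we call the reduced map.

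If two of the $a_i$ coincide, then (1.2) has only three terms. These are the discrete Hirota reductions studied by Hone and Kouloukas [13], who related them to travelling waves of the lattice KdV equation and proved that the reduced maps (U-systems) are Liouville integrable under a parity condition. Their starting point is the symplectic form that a cluster algebra supplies for any three-term recurrence [9, 14].

When the $a_i$ are distinct, this source of symplectic forms is unavailable. The closely related resistor networks do lie in a cluster Poisson variety, but as a Lagrangian subvariety [11]. Hone [12] found two first integrals of the reduced Somos-6 map and proved Liouville integrability when one coefficient vanishes, and Fordy and Hone [9] did the same for Somos-7. Fedorov and Hone [7] solved the general Somos-6 recurrence on a Prym variety, and remarked that no symplectic structure was known for it.

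The purpose of this paper is to settle the question for all four-term recurrences. We prove that an invariant rational symplectic form exists only for Somos-7 with $c_3=c_1^2$, and that the map is then Liouville integrable (Theorem 2.1). The obstruction applies to general periodic reductions of (1.1) as well (Theorem 2.2). For $a_3=a_1+a_2$ we construct a Poisson bracket on the larger space that includes the coefficients (Theorem 7.2).

The linearization in Section 3 adapts the algebro-geometric construction of Doliwa, Grinevich, Nieszporski and Santini [4, 3], and is close to the results of [7] and of George [10]. We prove it here because it is needed for every value of the coefficients. The obstruction is a form of the cubic condition of Donagi and Markman [6]. Restricting a two-form to the Abel–Prym curves follows Hurtubise and Markman [15], and our use of Koszul complexes is modelled on the symmetrizer lemma [5].

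## 2 Reduced maps and spectral curves

### 2.1 Periodic reductions

Let $L\subset\mathbb Z^3$ be a lattice of rank two with a basis $l,l'$ such that $a=l\times l'$ has positive entries. Assume that $L$ contains no vector $e_i-e_j$ with $i\ne j$, so that the four terms of (1.1) remain distinct for $L$-periodic $T$. Such a solution is determined by its $N=a_1+a_2+a_3$ values on the classes with $0\le a\cdot n<N$. The primitive lattices, for which $\mathbb Z^3/L\cong\mathbb Z$, give precisely the recurrences (1.2) with distinct $a_i$.

Write $|n|=n_1+n_2+n_3$. Put $\epsilon=1$ if $|n|$ is even for all $n\in L$, and $\epsilon=0$ otherwise. Let $d_i=\gcd(l_i,l_i')$.

The gauge group $\mathcal G$ is generated by the $L$-periodic functions $F_1(n_1)F_2(n_2)F_3(n_3)$ with values in $\mathbb C^*$, together with the functions of $|n|\bmod 2$ when $\epsilon=1$. It acts on solutions by multiplication. Each $F_i$ is $d_i$-periodic up to a multiplier. The three multipliers satisfy two conditions, and two constant factors are redundant, so $\dim\mathcal G=d_1+d_2+d_3-1+\epsilon$. Hence the reduced phase space $X=(\mathbb C^*)^N/\mathcal G$ is a torus of dimension

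$$2g=N+1-d_1-d_2-d_3-\epsilon .\tag{2.1}$$

For Somos-6 and Somos-7, coordinates on $X$ are given by four consecutive values of $\tau_m\tau_{m+2}/\tau_{m+1}^2$ and of $\tau_m\tau_{m+3}/(\tau_{m+1}\tau_{m+2})$, respectively.

Let $\varphi$ be the birational map of $X$ induced by any shift $n$ with $a\cdot n\ne0$. For (1.2) this covers the reduced map and all its non-trivial powers. We call $\varphi$ *Liouville integrable* if it preserves a rational Poisson bracket of some rank $2k$ and has $\dim X-k$ independent rational first integrals in involution.

**Theorem 2.1.** *For the recurrence (1.2) with $a_1<a_2<a_3$, the following statements are equivalent:*

1. *$\varphi$ is Liouville integrable;*
2. *$\varphi$ preserves a rational symplectic form;*
3. *$(a_1,a_2,a_3)=(1,2,4)$ and $c_3=c_1^2$.*

**Theorem 2.2.** *Suppose that $L$ is primitive or that $g\ge4$. Then the field of rational first integrals of $\varphi$ is generated by $g$ independent functions $b_1,\dots,b_g$, whose general level set is birational to an abelian variety on which $\varphi$ is a translation. Apart from case 3 of Theorem 2.1 and its permutations, every closed rational two-form preserved by $\varphi$ has the form $\sum f_{jk}(b)\,db_j\wedge db_k$, and $\varphi$ is not Liouville integrable.*

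We assume the hypothesis of Theorem 2.2 from now on.

### 2.2 The Newton polygon

The vectors $w_i=a\times e_i=l_i\,l'-l_i'\,l$ lie in $L$. With determinants taken in the basis $l,l'$, they satisfy

$$\textstyle\sum a_iw_i=0,\qquad \det(w_i,n)=-n_i\quad(n\in L).$$

Thus $w_i$ has lattice length $d_i$, and the hexagon $\Delta=\{\sum t_iw_i:|t_i|\le\frac12\}$ has area $N$. Its vertices are $\pm v_i$, where $v_i=w_i-\frac12(w_1+w_2+w_3)$. By *lattice points* we mean points of $v_1+L$; the origin is one of them exactly when $\epsilon=1$. By Pick's formula, $\Delta$ has $2g+\epsilon$ interior lattice points. *Side $i$* is the side on which the $i$th coordinate is largest, and it is parallel to $w_i$.

**Lemma 2.3.**

1. *Each side has a non-zero interior lattice point at lattice distance one.*
2. *There are interior lattice points $p,q$ such that $L$ has the basis $p+q,\,p-q$ if $\epsilon=0$, and the basis $p,q$ if $\epsilon=1$. In particular $g\ge2$.*
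3. *If $g\ge3$, they can be chosen so that $2p+q$ (if $\epsilon=0$) or $p+q$ (if $\epsilon=1$) is also interior.*
4. *The value $g=2$ occurs only for Somos-6 and Somos-7.*

The proof is given in Appendix A.

### 2.3 The spectral curves

Let $\mathbb T=\mathrm{Hom}(L,\mathbb C^*)$, with characters $x^n$ and involution $\sigma(x)=x^{-1}$. We use Laurent polynomials with exponents in $v_1+L$, which become functions on $\mathbb T$ after division by $x^{v_1}$. As $p$ runs over the non-zero interior lattice points, define two $g$-dimensional spaces $V,W$ and a sign $\varsigma$ by

$$\begin{array}{llll}
\epsilon=0:& V=\mathrm{span}\{u_p=x^p-x^{-p}\},& W=\mathrm{span}\{x^p+x^{-p}\},&\varsigma=-1,\\
\epsilon=1:& V=\mathrm{span}\{u_p=x^p+x^{-p}-2\},& W=\mathrm{span}\{x^p-x^{-p}\},&\varsigma=1.
\end{array}$$

Choose numbers $\lambda_{ij}=-\lambda_{ji}$ with $c_i=\lambda_{ij}\lambda_{ik}$ for $\{i,j,k\}=\{1,2,3\}$, and put $\kappa_i=\prod_{j\ne i}\lambda_{ij}^{(w_i)_j/d_i}$. Then

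$$\textstyle\prod_i(-\kappa_i)^{d_i}=(-1)^{N+d_1+d_2+d_3}=\varsigma .$$

This is the condition for the existence of a polynomial $P_0=\varsigma\,\sigma^*P_0$, supported on the boundary of $\Delta$, whose part on side $i$ is a non-zero monomial times $(x^{w_i/d_i}-\kappa_i)^{d_i}$. When $\epsilon=1$ we add a constant term so that $P_0(1)=0$. The spectral curves are $P=0$, for $P$ in the affine space

$$B=P_0+V\cong\mathbb C^g .$$

Set $x_1=x^l$, $x_2=x^{l'}$, $\theta_k=d\log x_k$ and $P^{(k)}=x_k\,\partial P/\partial x_k$. On the curve put $\varrho=\theta_2/P^{(1)}=-\theta_1/P^{(2)}$. Functions and forms are called *even* or *odd* according to their sign under $\sigma$.

For $F\in V\oplus W$, let $\ell_i(F)$ be the sum of the terms of $F$ at distance one from side $i$, divided by a fixed monomial in that row and evaluated at $x^{w_i/d_i}=\kappa_i$.

**Proposition 2.4.** *For $P$ in a non-empty Zariski open subset $B^\circ\subset B$, the following hold.*

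1. *The curve $P=0$ is irreducible, and its smooth model $C$ has genus $2g$. The even and odd holomorphic differentials are $V\varrho$ and $W\varrho$. The involution has two fixed points $Q_1,Q_2$, with $Q_1$ over $1\in\mathbb T$, and $\Gamma=C/\sigma$ has genus $g$.*
2. *There is one point $A_i\in C$ over side $i$, and for $n\in L$*
$$\operatorname{div}x^n=-\sum_i n_i(A_i-\sigma A_i),\qquad x^n(A_i)=\prod_{j\ne i}\lambda_{ij}^{n_j}\ \text{ if }n_i=0.\tag{2.2}$$
*The differential $F\varrho$ vanishes at $A_i$ if and only if $\ell_i(F)=0$. With $D=\sum(A_i+\sigma A_i)$, the sections $\theta_1,\theta_2$ of $K_C(D)$ have no common zero.*
3. *The curve $C$ is not hyperelliptic, and neither is $\Gamma$ when $g\ge3$.*
4. *The odd holomorphic differentials vanishing on $Q=Q_1+Q_2$ form a space $W_1$ of dimension $g-2$. If $g\ge3$, those that also vanish on $D$ form a space $W_2$ of dimension at most $g-3$.*

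*Proof.* Take $p,q$ from Lemma 2.3. If $\epsilon=0$, then $u_p$ and $u_q$ have two common zeros in $\mathbb T$. These are fixed by $\sigma$ and lie on every curve, and $du_p\ne0$ there. If $\epsilon=1$, the only common zero is $1$, where every $P$ is singular and $u_p+u_q$ has a node. By Bertini's theorem the general curve is smooth in $\mathbb T$, except for a node at $1$ when $\epsilon=1$.

In the toric surface of $\Delta$, the curve meets the divisor of side $i$ at a single point, with multiplicity $d_i$. The transverse derivative there is $\ell_i(P-P_0)$ plus a constant, which is generically non-zero by Lemma 2.3(1). So the point is smooth, and part 2 follows.

The curve is connected, being ample. If it were reducible, it would have two components meeting only at the node, so their Newton polygons would have mixed area one. By Minkowski's inequality, either both would have area $\frac12$ and $N=2$, or one would be a segment and $\Delta$ would have width one. Both are impossible. Adjunction now gives the differentials, and the Riemann–Hurwitz formula gives the number of fixed points.

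For part 3, let $g\ge3$. If $\epsilon=0$, put $e=p+q$. Then

$$\frac{u_{p+e}+u_{p-e}}{u_p}=x^e+x^{-e},\qquad \frac{u_{p+e}-u_{p-e}}{u_p}=(x^e-x^{-e})\,\frac{x^{2p}+1}{x^{2p}-1}.$$

If $\epsilon=1$, put $x^p=\frac{y+1}{y-1}$ and $x^q=\frac{z+1}{z-1}$. Then

$$[u_p:u_q:u_{p+q}]=[z^2-1:y^2-1:(y+z)^2].$$

In both cases the ratios determine a general point of $\mathbb T$ up to $\sigma$. Hence the canonical map of the general $\Gamma$ is birational, so neither $\Gamma$ nor its cover $C$ is hyperelliptic. If $g=2$, then $\epsilon=0$, and the differentials $x^{\pm p}\varrho$, $x^{\pm q}\varrho$ map $C$ birationally.

For part 4, note that $h^0(K_C(-Q))=2g-2$ and that all even differentials vanish on $Q$. Thus $\dim W_1=g-2$. Elements of $W_1$ vanish on $2Q$, so $W_2$ is the space of sections of a line bundle of degree $2g-6$ on $\Gamma$. For $g\ge4$ the bound follows from Clifford's theorem and part 3.

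For $g=3$, the space $W_1$ is spanned by $F\varrho$, where

$$F=(x^{p+q}-x^{-p-q})(x^p-x^{-p})\quad\text{or}\quad F=(x^p-1)(x^q-1)(x^{-p-q}-1),$$

for $\epsilon=0$ or $1$ respectively. The Newton polygon of $F$ is the convex hull of all the interior lattice points. If $\ell_i(F)=0$ for every $i$, this polygon has a side parallel to each side of $\Delta$, at distance one from it. In the first case the polygon is a parallelogram, so this cannot happen. In the second case $\Delta$ would be twice the polygon, giving $a=(4,4,4)$, whereas $L$ is primitive. ∎

The base divisor of $V\varrho$ is $Q$, and $h^0(Q)=1$. We therefore have the following consequence.

**Corollary 2.5.** *If $h$ is a meromorphic function on $C$ such that $hV\subset W$ on $C$, then $h=0$.*

## 3 Linearization on Prym varieties

The line bundles $\mathcal L$ on $C$ with $\mathcal L\otimes\sigma^*\mathcal L\cong K_C(Q)$ form a fibre of the norm map. This fibre is a torsor under the $g$-dimensional Prym variety $\mathrm{Pr}(C)$ [18]. Let $\mathcal P\to B^\circ$ be the family of these torsors.

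**Theorem 3.1.** *There is a birational map $\mathcal P\dashrightarrow X$ under which the shift by $n$ corresponds to $\mathcal L\mapsto\mathcal L_n=\mathcal L\big(\sum n_i(A_i-\sigma A_i)\big)$.*

*Proof.* **Wave functions.** By Riemann–Roch, $h^0(\mathcal L)-1=h^1(\mathcal L)=h^0(\mathcal L(-Q))$. If this number is positive, then $h^0(\mathcal L(\sigma y-y))=h^0(\mathcal L)-1$ for general $y\in C$. So a general $\mathcal L$ has a unique section $s$ up to scale, and $s$ does not vanish at both $Q_1$ and $Q_2$. The residue theorem for $s\,\sigma^*s\in H^0(K_C(Q))$ shows that it vanishes at neither.

If $s$ has order $k$ at a point $y\notin Q$, it is a section of $\mathcal L(k\sigma y-ky)$ that does not vanish at $y$. Hence, for very general $\mathcal L$, every $\mathcal L_n$ has a unique section, and this section has no zero on $D+Q$. Dividing it by $s$ gives a rational function $\psi(n)$, which we normalize to be $1$ at $Q_1$.

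Apply the residue theorem to $\psi\,\sigma^*\psi\,s\,\sigma^*s$, and then to $\psi_i\,\sigma^*\psi\,s\,\sigma^*s$, which has one further pole at $A_i$. The first gives $\psi^2=1$ at $Q_2$, and the second gives $\psi_i\psi\ne1$ there. Thus $\psi(n)=(-1)^{|n|}$ at $Q_2$.

**The linear system.** The non-zero functions $\psi_{ij}-\psi$ and $\psi_i-\psi_j$ are sections of $\mathcal L_n(A_i+A_j-Q)$. This bundle has $h^0\le1$, because $h^0(\mathcal L_n(A_i-Q))=h^0(\mathcal L_n(-\sigma A_i))=0$. We obtain the discrete Moutard equations

$$\psi_{ij}-\psi=U^{ij}(\psi_i-\psi_j),\qquad U^{ij}(n)=-U^{ji}(n)\in\mathbb C^*.\tag{3.1}$$

The functions $\psi_1,\psi_2,\psi_3$ are linearly independent. Comparing the three expressions for $\psi_{123}$ in terms of them gives

$$U^{ij}_k/U^{ij}=(U^{12}U^{13}+U^{21}U^{23}+U^{31}U^{32})^{-1}.\tag{3.2}$$

Since the right side is symmetric in the indices, there is a function $T$ with $U^{ij}=\lambda_{ij}T_iT_j/(T\,T_{ij})$, unique up to a factor $F_1(n_1)F_2(n_2)F_3(n_3)$. Equation (3.2) then becomes (1.1).

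**Periodicity.** By (2.2), $\psi(n+n')=x^{n'}\psi(n)$ for $n'\in L$, so each $U^{ij}$ is $L$-periodic. Fix $i$, and let $\eta(n)$ be the leading coefficient of $\psi(n)$ at $A_i$. Equation (3.1) gives $\eta_{ij}=U^{ij}\eta_i$, so the shift by $e_j$ multiplies $\eta_iT_i/T$ by $\lambda_{ij}$. Comparing with (2.2), we see that $T_i/T$ is invariant under all $n'\in L$ with $n_i'=0$.

A vector $n'\in L$ with $n_i'=d_i$ multiplies $T_i/T$ by a function of $n_i$ alone, which can be removed by the choice of $F_i$. After doing this for each $i$, the ratio $T(n+n')/T(n)$ is a character of $L$. We extend it to $\mathbb Z^3$ and divide $T$ by it. The result is an $L$-periodic solution, unique modulo $\mathcal G$. (When $\epsilon=1$, exchanging $Q_1$ and $Q_2$ changes the sign of every $U^{ij}$, which is also an effect of $\mathcal G$.) This defines an equivariant rational map $\mathcal P\dashrightarrow X$.

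**Injectivity.** Suppose that two very general points of $\mathcal P$ have the same image. After a constant rescaling on the sites with $|n|$ odd if $\epsilon=1$, their wave functions solve the same system (3.1).

That system expresses every $\psi(n)$ through the values on the three coordinate axes, and those values are linearly independent because of their poles. So the two wave functions satisfy exactly the same linear relations. These include the relation expressing $P\psi(0)=0$, and those expressing each $\psi(n)$ as a rational function of $x$. Hence the two curves and the two wave functions agree.

Finally, the $\psi(ke_1)$ with $0\le k\le k_0$ span $H^0(\mathcal L(k_0A_1))$, which has no base points for large $k_0$. Their poles outside $D$ therefore determine $\operatorname{div}s$, and hence $\mathcal L$. Since $\dim\mathcal P=2g=\dim X$, the map is birational. ∎

## 4 Two-forms on the family of curves

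### 4.1 Admissible forms

Let $\mathcal C\to B^\circ$ be the family of curves $C$. A holomorphic two-form on $\mathcal C$, defined over a connected open set in the classical topology, will be called *admissible* if it is closed, odd, and pulls back to zero along the sections $A_1,A_2,A_3$.

For any $k$-form $\varpi$ on $\mathcal C$, define its *symbol* by $[\varpi]=d\zeta\otimes\iota_{\partial/\partial\zeta}\varpi$, where $\zeta$ is a local coordinate on $C$. It is a differential on $C$ with values in $\Lambda^{k-1}V^*$. In particular, the symbol of an admissible form is $u\mapsto\phi(u)\varrho$, for a linear map $\phi:V\to W$ depending on $P$.

**Proposition 4.1.**

1. *Let $\omega$ be a closed $\varphi$-invariant holomorphic two-form on $\mathcal P$ over an open subset of $B^\circ$, whose restriction to each fibre is zero. If $\omega$ is not pulled back from the base, then a non-zero admissible form exists.*
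2. *A rational admissible form with $\det\phi\not\equiv0$ gives a rational symplectic form on $\mathcal P$ that is invariant under all shifts and has Lagrangian fibres.*

*Proof.* Locally on the base, write $\mathrm{Pr}(C)=\mathbb C^g/(\mathbb Z^g+\Pi\mathbb Z^g)$ with coordinates $z_j$. Let $\mathcal A(y)=y-\sigma y$ be the Abel–Prym map. The differentials $d\mathcal A_j$ restrict to a basis of $W\varrho$.

(1) Choosing a local origin, write $\omega=\sum dz_j\wedge\beta_j+\rho$, where $\beta_j$ and $\rho$ contain no $dz$. Each $\beta_j$ is constant along the compact fibres. Closedness gives $\partial\rho/\partial z_j=d\beta_j$. As $\rho$ is $\mathbb Z^g$-periodic, it follows that $d\beta_j=0$ and that $\rho$ comes from the base.

Thus $\omega'=\sum dz_j\wedge\beta_j$ is a closed odd form on the family of Prym varieties. Its pull-back along a section is additive in the section. By invariance, this pull-back vanishes for the section that defines $\varphi$. Since $\mathbb Z^3/L$ has rank one, it vanishes for each $A_i-\sigma A_i$. So $\mathcal A^*\omega'$ is admissible, and it is zero only if all the $\beta_j$ are zero.

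(2) Given $\varpi$, choose one-forms $\beta_j$ on the base such that $\rho=\varpi-\sum d\mathcal A_j\wedge\beta_j$ has zero symbol. The coefficients of $\rho$ are holomorphic functions on the universal cover of $C$ with constant additive periods, and they are odd on the branch with $\mathcal A(Q_1)=0$. Their periods vanish on the cycles that $\mathcal A$ sends into $\mathbb Z^g$. An odd holomorphic differential with this property is zero, so $\rho=0$.

The vanishing of the remaining periods says that $\sum_j d\Pi_{jk}\wedge\beta_j=0$, so $\omega'=\sum dz_j\wedge\beta_j$ is well defined. It is closed because $d\varpi=0$ gives $d\beta_j=0$. It is non-degenerate wherever $\det\phi\ne0$, and it is invariant under the shifts because $A_i^*\varpi=0$. It is rational because its pull-back under the generically finite map $(y_1,\dots,y_g)\mapsto\sum\mathcal A(y_j)$ is a sum of copies of $\varpi$.

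To transfer $\omega'$ to $\mathcal P$, take a $\sigma$-invariant line bundle as origin. Two such choices differ by a 2-torsion point, and translation by a torsion point preserves $\omega'$. ∎

The proof of part 2 applies to any algebraic family of data $(C,\sigma,A_i)$ over a base of dimension $g$.

### 4.2 A normal form

Let $\Omega=\theta_1\wedge\theta_2$ and $\mathbf u=[\Omega]$. Write $d_B$ for the differential with respect to $P\in B$ at fixed $x$. On $\mathcal C$ we have $P^{(1)}\theta_1+P^{(2)}\theta_2+d_BP=0$, which shows that $\mathbf u$ is the tautological map $u\mapsto u\varrho$.

For any form $\varpi$, put $\chi_k=[\theta_k\wedge\varpi]$. Contracting $(\iota_{\partial/\partial\zeta}\Omega)\wedge\varpi$ with $\partial/\partial\zeta$ gives the identity

$$\mathbf u\wedge[\varpi]=\theta_2\chi_1-\theta_1\chi_2\tag{4.1}$$

between quadratic differentials on $C$, where the wedge is taken in $\Lambda V^*$. Wedging with $\mathbf u$ once more shows that

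$$\mathbf u\wedge\chi_k=G\,\theta_k\quad(k=1,2),\qquad \mathbf u\wedge G=0,\tag{4.2}$$

for some meromorphic differential $G$ with values in $\Lambda V^*$. We need two facts about Koszul cohomology, both due to Green [19].

**Lemma 4.2.**

1. *Let $S$ be a space of differentials on $C$ with $\dim S\le g-k$. If $G\in\Lambda^kV^*\otimes S$ and $\mathbf u\wedge G=0$, then $G=0$.*
2. *If $\chi\in\Lambda^2V^*\otimes V\varrho$ and $\mathbf u\wedge\chi=0$, then $\chi=\mathbf u\wedge\alpha$ for a unique $\alpha\in V^*$.*

*Proof.* (1) The values of $\mathbf u$ at $g$ general points $y_j$ form a basis of $V^*$. In this basis, the component $G_J$ vanishes at each of the $g-k$ points $y_j$ with $j\notin J$, so it is zero.

(2) For $g=2$ this is immediate by dimensions. For $g\ge3$, existence is the vanishing of the Koszul group $K_{g-2,1}(\Gamma,K_\Gamma)$. By Green's duality theorem this group is dual to $K_{0,2}(\Gamma,K_\Gamma)$, the cokernel of $\mathrm{Sym}^2H^0(K_\Gamma)\to H^0(K_\Gamma^2)$. That cokernel is zero by Max Noether's theorem, since $\Gamma$ is not hyperelliptic. Uniqueness holds because the values of $\mathbf u$ span $V^*$. ∎

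For a linear function $\xi$ on $L\otimes\mathbb C$, let $\nabla_\xi$ be the derivation $x^v\mapsto\xi(v)x^v$.

**Proposition 4.3.** *Every admissible form can be written as*

$$\varpi=f\,\Omega+\theta_1\wedge\alpha_2-\theta_2\wedge\alpha_1,\tag{4.3}$$

*where $f$ is meromorphic on $\mathcal C$ and $\alpha_1,\alpha_2$ are holomorphic one-forms on the base. Let $\xi_u$ be the linear function with values $\alpha_1(u),\alpha_2(u)$ on $l,l'$. Then*

$$fu=M(u)\ \text{ on }C,\qquad\text{where}\quad M(u)=\phi(u)+\nabla_{\xi_u}P .\tag{4.4}$$

*Proof.* The differentials $\chi_k$ are even. They are holomorphic, since their residues on $D$ are multiples of the forms $A_i^*\varpi=0$. By Proposition 2.4(2), the differential $G$ in (4.2) therefore lies in $\Lambda^3V^*\otimes W_2$. It vanishes, trivially if $g=2$ and by Lemma 4.2(1) if $g\ge3$.

Lemma 4.2(2) now gives $\chi_k=-\mathbf u\wedge\alpha_k$. By (4.1), $[\varpi]-\theta_1\alpha_2+\theta_2\alpha_1=f\mathbf u$ for some function $f$, and this is (4.4). The difference $\rho$ between the two sides of (4.3) has zero symbol. It also satisfies $0=[\theta_1\wedge\rho]=\theta_1\rho$, so $\rho=0$. ∎

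## 5 The case $g\ge3$

**Theorem 5.1.** *If $g\ge3$, then every admissible form is zero.*

*Proof.* We show that $\xi$ and $M$ do not depend on $P$, and then examine the vertices of $\Delta$.

The forms $\theta_k\wedge\varpi=-\Omega\wedge\alpha_k$ are closed, so $\mathbf u\wedge d\alpha_k=0$. The values of $\mathbf u$ span $V^*$ and $g\ge3$, so $d\alpha_k=0$. It follows from (4.3) that $df\wedge\Omega=0$.

The residue of $M(u)\varrho$ at $A_i$ is $\xi_u(w_i)$. By (4.4), $f$ has at most a simple pole there, and hence

$$\xi_u(w_i)=r_i\,\ell_i(u)$$

for some functions $r_i$ on the base. The relation $\sum a_iw_i=0$ gives $\sum a_ir_i\ell_i=0$ on $V$. The constant forms $\ell_i|_V$ are pairwise independent, because the canonical map of $\Gamma$ is an embedding. So either all $r_i$ vanish, or $(r_1,r_2,r_3)$ is a function $r$ times a constant vector with no zero entry.

In the second case the forms $r\ell_i$ are closed, being constant combinations of the $\alpha_k$. Then $dr\wedge\ell_i=0$ for every $i$, and $r$ is constant. Thus the map $u\mapsto\xi_u$ is independent of $P$, and has rank zero or two.

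If the rank is zero, then $fV\subset W$ on $C$. Corollary 2.5 gives $f=0$, and so $\varpi=0$.

Suppose that the rank is two, and fix $u\ne0$. The derivative of $M(u)$ in a direction $u'\in V$ is $\partial_{u'}\phi(u)+\nabla_{\xi_u}u'$, which lies in $W$. Substituting $f=M(u)/u$ into $df\wedge\Omega=0$ gives $\mathbf u\wedge d_BM(u)=0$. This means that $\partial_{u'}M(u)=hu'$ on $C$, with $h$ independent of $u'$. By Corollary 2.5, $h=0$, so the polynomial $M(u)$ does not depend on $P$.

Consequently $uM(u')-u'M(u)$ vanishes on an open set of curves, and is identically zero. Since $u_p$ and $u_q$ are coprime, there is a fixed Laurent polynomial $f$ with $M(u)=fu$ for all $u\in V$.

By (4.4), the coefficient of $x^{v_i}$ in $M(u)$ is a non-zero multiple of $\xi_u(v_i)$. So for general $u$ the Newton polygon of $fu$ is $\Delta$. Each $v_i$ is then uniquely the sum of a vertex of the Newton polygon of $f$ and a vertex $p_i$ of that of $u$. Hence $\xi_u(v_i)$ is a constant multiple of the coefficient of $x^{p_i}$ in $u$, which is one of the coordinates on $V$.

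The three functionals $u\mapsto\xi_u(v_i)$ are pairwise independent, since the rank is two and no two $v_i$ are parallel. They are therefore multiples of three different coordinates, and so are linearly independent. This is impossible, because the three $v_i$ lie in a plane. ∎

## 6 The case $g=2$

**Theorem 6.1.** *For Somos-6, and for Somos-7 with $c_3\ne c_1^2$, every admissible form is zero. For Somos-7 with $c_3=c_1^2$ there is a non-zero rational admissible form, and every non-zero admissible form has $\det\phi\not\equiv0$.*

The proof occupies the rest of this section.

### 6.1 The closedness condition

Put $s=x^p$, $t=x^q$, $u_1=s-s^{-1}$ and $u_2=t-t^{-1}$, so that $P=P_0+b_1u_1+b_2u_2$. We write elements of $W$ as pairs in the basis $s+s^{-1},\,t+t^{-1}$. We also write $(\mu,\nu)$ for the exponent $\mu p+\nu q$, and set $\langle\mu,\nu\rangle=s^\mu t^\nu-s^{-\mu}t^{-\nu}$.

Let $\phi_j,\xi_j,M_j$ be the quantities in (4.4) for $u=u_j$. The polynomial $u_2M_1-u_1M_2$ vanishes on $C$. Comparing Newton polygons and parities gives

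$$u_2M_1-u_1M_2=EP,\qquad M_j=\phi_j+\nabla_{\xi_j}P,\qquad \phi_j\in W,\quad E=(E_1,E_2)\in W.\tag{6.1}$$

Conversely, a solution of (6.1) that is holomorphic in $b$ defines an odd form $\varpi$ by (4.3), with $f=M_1/u_1$. For this form, $[\varpi]$ and the $\chi_k$ are holomorphic. Near any point we can choose $\zeta$ so that some $\theta_k$ equals $d\zeta$, or a constant multiple of $d\zeta/\zeta$ at a point of $D$. In these coordinates one sees that $\varpi$ is holomorphic and that $A_i^*\varpi=0$. So only closedness remains to be imposed.

The substitution

$$M_1=b_2E+M_1^0,\qquad M_2=-b_1E+M_2^0\tag{6.2}$$

turns (6.1) into $u_2M_1^0-u_1M_2^0=EP_0$ with $M_j^0\in\nabla_{\xi_j}P_0+W$, which does not involve $b$. The coefficients at $(2,0)$, $(0,2)$ and $(1,\pm1)$ uniquely determine the $W$-components of $M^0_1$ and $M^0_2$. The other coefficients give linear equations for $\xi_1,\xi_2,E$, and we shall see that their solution is unique up to a factor.

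Fix a non-zero solution $(\xi_1,\xi_2,E)$ independent of $b$, and let $\varpi_0$ be the corresponding form. Every admissible form is then $\gamma(b)\varpi_0$ for some function $\gamma$. The $\phi_j$ are affine in $b$, with linear parts

$$\bar\phi_1=b_2E-\big(\xi_1(p)b_1,\ \xi_1(q)b_2\big),\qquad \bar\phi_2=-b_1E-\big(\xi_2(p)b_1,\ \xi_2(q)b_2\big).$$

Define the quadratic forms $\delta=\det(\bar\phi_1,\bar\phi_2)$ and $\delta'=\det(b_1\bar\phi_1+b_2\bar\phi_2,\,E)$.

**Lemma 6.2.** *With $\partial_j=\partial/\partial b_j$, the form $\gamma\varpi_0$ is closed if and only if*

$$(\partial_1\gamma)\,\phi_2-(\partial_2\gamma)\,\phi_1=\gamma E.\tag{6.3}$$

*If $\delta\not\equiv0$ and (6.3) has a non-zero local solution, then $\delta'/\delta$ is constant.*

*Proof.* A three-form on the threefold $\mathcal C$ vanishes exactly when its symbol does. By (4.3), the symbol of $d(\gamma\varpi_0)$ is $\varrho\,db_1\wedge db_2$ multiplied by

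$$\partial_2(\gamma M_1)-\frac{u_2}{u_1}\,\partial_1(\gamma M_1)+(\partial_1\gamma)\nabla_{\xi_2}P-(\partial_2\gamma)\nabla_{\xi_1}P .$$

Differentiating (6.1) gives $(u_2/u_1)\,\partial_1(\gamma M_1)=\partial_1(\gamma M_2)+\gamma E$ on $C$. Using (6.2), the expression reduces to $(\partial_2\gamma)\phi_1-(\partial_1\gamma)\phi_2+\gamma E$, which proves the first claim.

By Cramer's rule, (6.3) says that

$$d\log\gamma=\frac{\det(\phi_1,E)\,db_1+\det(\phi_2,E)\,db_2}{\det(\phi_1,\phi_2)},$$

so the rational form on the right is closed. Rescaling $b$ and passing to the limit, it stays closed when each $\phi_j$ is replaced by $\bar\phi_j$. The limiting form is invariant under scaling. By Cartan's formula, its contraction with $b_1\partial_1+b_2\partial_2$ is constant, and this contraction is $\delta'/\delta$. ∎

### 6.2 Somos-6

Take $p=w_3+\frac12w_2$ and $q=\frac12w_2$. Then

$$P_0=h_0\langle2,-1\rangle+h_1\langle2,1\rangle+h_2\langle1,2\rangle,\qquad h_0h_1h_2\ne0 .$$

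The coefficients at $(3,\pm1)$, $(1,3)$, $(2,-2)$ and $(2,2)$ give

$$\xi_2(2,\pm1)=-E_1,\qquad \xi_1(1,2)=E_2,\qquad \xi_1(2,-1)=-E_2,$$
$$h_1\xi_1(2,1)-h_2\xi_2(1,2)=h_2E_1+h_1E_2 .$$

Up to a factor, the only solution is

$$E=(-8h_1,\,5h_2),\qquad \xi_1=h_2(3\nu-\mu),\qquad \xi_2=4h_1\mu .$$

Hence $\bar\phi_1=(h_2b_1-8h_1b_2,\ 2h_2b_2)$ and $\bar\phi_2=(4h_1b_1,\ -5h_2b_1)$, and

$$\delta=-5h_2^2b_1^2+32h_1h_2b_1b_2,\qquad \delta'=-\delta-12h_1h_2b_1b_2 .$$

The ratio $\delta'/\delta$ is never constant, so there is no non-zero admissible form.

### 6.3 Somos-7

Take $p=\frac14w_1+\frac12w_3$ and $q=\frac14w_1-\frac12w_3$. Here $\kappa_1=\lambda_{12}^2/\lambda_{13}$ and $\kappa_3=\lambda_{31}^2/\lambda_{32}$. Setting

$$\kappa=\kappa_1,\qquad r=-\frac1{\kappa_1\kappa_3}=\frac{c_3}{c_1^2},$$

we have

$$P_0=\langle3,0\rangle+r\kappa\langle2,1\rangle-2\kappa\langle2,-1\rangle+\kappa^2\langle1,-2\rangle .$$

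The coefficients at $(4,0)$, $(2,2)$, $(1,-3)$, $(3,\pm1)$ and $(2,-2)$ give

$$\xi_2(3,0)=-E_1,\qquad\xi_1(2,1)=E_2,\qquad\xi_1(1,-2)=-E_2,$$
$$\xi_1(3,0)-r\kappa\,\xi_2(2,1)=r\kappa E_1+E_2,\qquad 2\kappa\,\xi_2(2,-1)-\xi_1(3,0)=E_2-2\kappa E_1,$$
$$2\xi_1(2,-1)-\kappa\,\xi_2(1,-2)=\kappa E_1-2E_2 .$$

Up to a factor, the only solution is

$$E=(6r-3,\ 5r\kappa),\qquad\xi_1=r\kappa(\mu+3\nu),\qquad\xi_2=-(2r-1)\mu-(2r+1)\nu .$$

Hence

$$\bar\phi_1=\big((6r-3)b_2-r\kappa b_1,\ 2r\kappa b_2\big),\qquad \bar\phi_2=\big((2-4r)b_1,\ (2r+1)b_2-5r\kappa b_1\big),$$

and

$$\delta=5r^2\kappa^2b_1^2-(24r-10)r\kappa\,b_1b_2+3(4r^2-1)b_2^2,\qquad \delta'=-\delta+4(r-1)r\kappa\,b_1b_2 .$$

Thus $\delta\not\equiv0$, and $\delta'/\delta$ is constant only when $r=1$.

Now let $r=1$, so that $\xi_1+\kappa\xi_2=0$. Put

$$H=b_2-\kappa b_1-\kappa^3,\qquad S=s^2+s^{-2}-\kappa(s/t+t/s)+1+\kappa^2+b_1 .$$

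Expanding shows that $P=(u_1+\kappa u_2)S+Hu_2$. The polynomials $M_2=-ES$ and $M_1=HE+\kappa ES$ therefore satisfy the first equation of (6.1). Their boundary terms are those of $\nabla_{\xi_2}P$ and $\nabla_{\xi_1}P$, so they are the solution fixed above. It follows that

$$\phi_1+\kappa\phi_2=M_1+\kappa M_2=HE .$$

Hence $\gamma=1/H$ solves (6.3), and $\varpi_0/H$ is a rational admissible form. Since $\delta\not\equiv0$, every non-zero form $\gamma\varpi_0$ has $\det\phi\not\equiv0$. This completes the proof of Theorem 6.1. ∎

## 7 Liouville integrability

### 7.1 Density of the orbits

**Lemma 7.1.** *If $a\cdot n\ne0$, then $Z=\sum n_i(A_i-\sigma A_i)$ generates a Zariski dense subgroup of the Prym variety of the generic curve over $\mathbb C(B)$.*

*Proof.* Suppose first that $Z$ has finite order. Then some multiple of $Z$ is the divisor of a function $F$. Apply (4.1) and (4.2) to the odd one-form $\varpi=d\log(F/\sigma^*F)$ on $\mathcal C$.

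The $\chi_k$ are even, with at most simple poles on $D$, so $G\in\Lambda^2V^*\otimes W_1$. Lemma 4.2(1) gives $G=0$. Hence $\chi_k=f_k\mathbf u$, where $f_1,f_2$ are functions on $\Gamma$ with at most simple poles at the images of the $A_i$, and

$$[\varpi]=f_1\theta_2-f_2\theta_1 .$$

Since $g\ge2$, the space of such functions has dimension at most two, and any non-constant member $h$ has at least two poles. So $[\varpi]$ equals $\theta$ or $\theta+h\theta'$, where $\theta,\theta'$ are combinations of $\theta_1,\theta_2$. The poles of $[\varpi]$ are simple, so $\theta'$ has zero residue at two of the $A_i$, which forces $\theta'=0$. The residue vector of $[\varpi]$ therefore lies in $L\otimes\mathbb C$. It is also a non-zero multiple of $n$, a contradiction.

Thus the identity component $Y$ of the closure of $\mathbb ZZ$ is a non-zero abelian subvariety, defined over $\mathbb C(B)$.

For $g\ge3$ we argue in the manner of Ciliberto and van der Geer [1]. By Poincaré reducibility, some endomorphism of the Jacobian over $\mathbb C(B)$ has image $Y$ and acts on $Y$ as a positive integer. It is induced by a divisor on $C\times C$.

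Consider the triples $(P,x,x')\in B\times\mathbb T^2$ with $P(x)=P(x')=0$ for which the evaluations at $x$ and $x'$ are independent on $V$. They form an affine bundle over an open subset of $\mathbb T^2$, so their divisor class group is trivial. Hence our divisor is linearly equivalent to one supported outside this set. Since $\Gamma$ is not hyperelliptic, the complement consists of fibres of the two projections, the diagonal, and the graph of $\sigma$. The endomorphism therefore lies in $\mathbb Z[\sigma]$. It acts on $\mathrm{Pr}(C)$ as a non-zero integer, so $Y=\mathrm{Pr}(C)$.

For $g=2$, suppose that $\dim Y=1$. Locally on the base, write $\mathrm{Pr}(C)/Y=\mathbb C/(\mathbb Z+\Pi\mathbb Z)$, and let $z$ be the map from $\mathcal C$ to this quotient induced by $\mathcal A$. The $A_i$ map to torsion points. Put $\beta=d\Pi$, or $\beta=db_1$ if $\Pi$ is constant. Then $dz\wedge\beta$ is a non-zero admissible form with $\det\phi\equiv0$, contrary to Theorem 6.1. ∎

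### 7.2 Proof of Theorems 2.1 and 2.2

Identify $X$ with $\mathcal P$ by Theorem 3.1. By Lemma 7.1, an invariant rational function is constant on the generic fibre. So the field of first integrals is $\mathbb C(B)=\mathbb C(b_1,\dots,b_g)$. Liouville integrability with a bracket of rank $2k$ then requires $2g-k\le g$, which means that the bracket is the inverse of an invariant rational symplectic form.

Let $\omega$ be any closed invariant rational two-form. Its polar divisor meets the generic fibre in a proper invariant closed subset, which is empty by Lemma 7.1. So $\omega$ is regular over a Zariski open subset of $B$. Its restriction to a fibre defines a monodromy-invariant cohomology class of type $(2,0)$.

By Deligne's theorem [2, Théorème 4.1.1], every monodromy-invariant class on a fibre of a smooth projective family is restricted from a smooth compactification of the total space. Here the total space is rational, so the second cohomology of the compactification has type $(1,1)$. Thus $\omega$ restricts to zero on the fibres.

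Outside the exceptional case, Theorems 5.1 and 6.1 show that there are no non-zero admissible forms. By Proposition 4.1(1), $\omega$ is pulled back from $B$, and in particular it is degenerate.

For Somos-7 with $c_3=c_1^2$, Theorem 6.1 and Proposition 4.1(2) provide an invariant rational symplectic form with Lagrangian fibres. The integrals $b_1,b_2$ are then in involution, so $\varphi$ is Liouville integrable. ∎

### 7.3 Coefficients as dynamical variables

In the bi-Hamiltonian description of [13], the coefficient of a bilinear equation need not be a Casimir. Allowing the same freedom here restores integrability for an infinite family, whose first member is Somos-6.

**Theorem 7.2.** *Let $a_1<a_2$ be coprime and $a_3=a_1+a_2$. Regard $\varphi$ as a map of $X\times(\mathbb C^*)^3$ that fixes the coefficients $(c_1,c_2,c_3)$. Then it is Liouville integrable, with respect to a rational Poisson bracket of rank $2g=N-2$.*

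*Proof.* Put $y=x^{(1,1,-1)}$, and complete it to a basis $y,z$ of characters. By (2.2), $y$ has degree three on $C$, with a simple zero or pole at each point of $D$. The interior lattice points form two opposite rows parallel to $(1,1,-1)$. Let $b_1,\dots,b_g$ be the consecutive coefficients of $P$ in one row.

Each fibre $y=\pm1$ consists of a fixed point of $\sigma$ and two points with $z=z_\pm$ and $z=z_\pm^{-1}$. The functions $J_\pm=z_\pm+z_\pm^{-1}$ are affine in $b$, with linear parts proportional to $\sum(\pm1)^jb_j$, so they are independent. In the $(g+3)$-dimensional space of pairs $(\lambda,P)$, the general level set of $(\lambda_{12},J_+,J_-)$ therefore has dimension $g$. Over such a level set consider the closed odd form

$$\varpi=\lambda_{12}\;d\log\frac{y-1}{y+1}\wedge d\log z .$$

It is holomorphic at $y=\pm1$, because $z$ is constant along those sections. Near a point of $D$ it is a holomorphic multiple of $d\zeta\wedge d\log(\text{unit})$, with $\zeta=y^{\pm1}$. So $\varpi$ is admissible.

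Its symbol sends a variation $\dot P$ to a non-zero constant times $y(y^2-1)^{-1}\dot P\varrho$, which vanishes only if $\dot P$ is proportional to $P$. In that case $\dot\kappa_1=\dot\kappa_2=0$. Together with $\dot\lambda_{12}=0$, this gives $\dot\lambda=0$ and then $\dot P=0$. The symbol is therefore invertible.

Proposition 4.1(2) now gives invariant symplectic forms over the level sets, depending rationally on all the variables. Their inverses define a Poisson bracket of rank $2g$, for which the $g+3$ functions $\lambda_{ij},b_j$ are in involution. The change $\lambda\mapsto-\lambda$ exchanges $Q_1$ with $Q_2$ and $y$ with $-y$, so it permutes the level sets and preserves $\varpi$. The bracket thus descends to the variables $c_i$, and the functions of $(\lambda,b)$ invariant under this change provide the required $g+3$ integrals. ∎

## 8 Conclusions

The four-term Gale–Robinson recurrences have Lax pairs, the Laurent property and zero entropy, and their reduced maps are translations on abelian varieties of half dimension. We have shown that these maps are nevertheless not Liouville integrable, with the single exception of Somos-7 when $c_3=c_1^2$. In particular, the original Somos-7 recurrence is Liouville integrable and the original Somos-6 recurrence is not. The integrability found in [13] when two of the $a_i$ coincide therefore does not extend to general reductions of Miwa's equation.

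The negative results concern rational structures, and do not exclude real-analytic symplectic forms near real invariant tori. We have not treated non-primitive lattices with $g\le3$. There are only finitely many of these, since a lattice polygon with a given positive number of interior points has bounded area.

It would be interesting to write the Somos-7 bracket in the original variables and to see whether it comes from a cluster algebra. Another open question is whether any four-term recurrences besides those in Theorem 7.2 become Liouville integrable when their coefficients are allowed to vary.

## Appendix A. Proof of Lemma 2.3

For non-zero $n\in L$, the width of $\Delta$ with respect to $\det(\cdot,n)$ is the sum of the absolute values of $n_1,n_2,n_3$. By the assumptions on $L$, this is at least three.

(1) The length of a chord parallel to side $i$ is a concave function of its height. It equals $d_i$ at both ends and is not constant. The chord at distance one therefore has lattice length greater than one, and contains an interior lattice point. This point is not the origin, because the width is at least three.

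(2) Take a line through the origin and a non-zero interior lattice point, and let $p$ be a non-zero lattice point on it nearest to the origin. Call this line row $0$, and number the parallel lattice lines by the integers. By the width bound, some vertex lies in a row numbered at least two.

Consider the triangle formed by this vertex and two adjacent interior lattice points of row $0$. Let $q$ be a lattice point of least positive height in it. Together with the two base points, $q$ spans a triangle with no other lattice points, so it lies in row $1$. It is thus interior to $\Delta$ and gives the stated basis.

(3) Choose an interior lattice point $\mu p+\nu q$ with $|\mu|+|\nu|>1$ as small as possible. After changing the signs of $p$ and $q$, and exchanging them if necessary, we may assume $\mu\ge\nu\ge0$. The triangle it forms with $p$ and $q$ has no other lattice points, so $\mu+\nu=3-\epsilon$. If $\nu\ne0$ we are done.

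Otherwise, write $\Lambda_j$ for the lattice length of the chord in row $j$, so that $\Lambda_0>3$. If row $1$ contains two interior lattice points, we are done after replacing $q$ by the first of two adjacent ones. If it does not, then $\Lambda_1\le2$. By concavity, row $3$ misses $\Delta$ and $\Lambda_2<1$, so row $2$ meets $\Delta$ in a single vertex. A hexagon must then have vertices in rows $\pm1$, which gives $\Lambda_0<2\Lambda_1$. Hence $N=\Lambda_0+2\Lambda_1<8$, and (2.1) gives $g\le2$, a contradiction.

(4) Here $L$ is primitive, so $d_1=\gcd(a_2,a_3)$ and similarly for $d_2,d_3$. Order the entries as $a_1<a_2<a_3$. Since $d_2d_3$ divides $a_1$, we have $d_2+d_3\le a_1+1$. Therefore

$$2g+\epsilon\ \ge\ a_2+a_3-d_1\ \ge\ \max(2a_2,\,a_3).$$

If $g=2$, this forces $a_2=2$, so that $\epsilon=0$ and $a_3\le4$. ∎
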